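# A short proof of the stochastic total quasi-steady-state approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and KhudaBukhsh proved a functional law of large numbers and a functional central limit theorem for Michaelis–Menten kinetics in the total quasi-steady-state regime. We derive both from one elementary estimate. Let $g$ be the distance from the fast variable to the unstable root of its drift. Applying the generator to $g$ and to $1/(g+1/n)$ shows that the integrated averaging error is $O(1/n)$, uniformly over all time. The two limit theorems then follow from a scalar linear equation. The proof also gives an explicit error bound for every $n$, and it corrects two slips in the printed form of the limiting diffusion.

## 1. The model and the theorems

Fix $a,b,k>0$ and put $m=b/a$. For each $n\ge1$, consider the Markov chain of copy numbers $(X_S,X_E,X_C,X_P)$ with reactions

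$$S+E\to C,\qquad C\to S+E,\qquad C\to P+E.$$

We call these binding, unbinding and catalysis. Their rates are $aX_SX_E$, $nbX_C$ and $kX_C$. The initial state may be random. Put

$$V_n=\frac{X_S+X_C}{n},\qquad C_n=\frac{X_C}{n},\qquad K_n=\frac{X_E+X_C}{n}.$$

This is the model of Ganguly and KhudaBukhsh [1], who write $\kappa_1,\kappa_{-1},\kappa_2$ for $a,b,k$, and $Z_V^{(n)},Z_C^{(n)},K_2^{(n)}$ for $V_n,C_n,K_n$.

The quantity $K_n$ is constant in time. Given the initial state, $(V_n,C_n)$ is a Markov chain on the finite set

$$\{(v,c)\in n^{-1}\mathbb Z^2:\ 0\le c\le \min(v,K_n),\ v\le V_n(0)\},$$

with the following transitions.

| reaction | jump of $(v,c)$ | rate |
|---|---|---|
| binding | $(0,\,1/n)$ | $n^2a\,(v-c)(K_n-c)$ |
| unbinding | $(0,\,-1/n)$ | $n^2a\,mc$ |
| catalysis | $(-1/n,\,-1/n)$ | $nkc$ |

For $v,K\ge0$, factor the fast drift as

$$(v-c)(K-c)-mc=(h-c)(H-c). \tag{1}$$

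The roots $h=h(v,K)$ and $H=H(v,K)$ are

$$h=\frac{v+K+m-D}{2},\qquad H=\frac{v+K+m+D}{2},\qquad D=\sqrt{(v+K+m)^2-4vK}.$$

Let $z=\varphi(v_0,K)$ denote the solution of the total quasi-steady-state equation

$$\dot z=-k\,h(z,K),\qquad z(0)=v_0. \tag{2}$$

Fix $T<\infty$. We write $\|\cdot\|_T$ and $\|\cdot\|_\infty$ for the supremum norms on $[0,T]$ and $[0,\infty)$. The symbol $\Rightarrow$ denotes convergence in law, in the Skorokhod topology for processes. The symbols $\mathbb P_0$ and $\mathbb E_0$ denote conditioning on the initial state. The partial derivatives of $h$ are written $h_v$ and $h_K$, and are computed in (5).

**Theorem 1 (law of large numbers).** Suppose $(V_n(0),K_n)\Rightarrow(v_0,K)$, where the limit may be random. Then $V_n\Rightarrow z=\varphi(v_0,K)$ on $[0,T]$. If $(v_0,K)$ is deterministic, then $\|V_n-z\|_T\to0$ in probability.

**Theorem 2 (central limit theorem).** Let $v_0,K\ge0$ be deterministic and let $z=\varphi(v_0,K)$. Put
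$$U_n=\sqrt n\,(V_n-z),\qquad J_n=\sqrt n\,(K_n-K).$$
Suppose $(U_n(0),J_n)\Rightarrow(U_0,J)$, where the limit may be random. Then $U_n\Rightarrow U$ on $[0,T]$, where $U$ is the continuous process solving

$$U(t)=U_0-k\int_0^t\big[h_v(z(s),K)\,U(s)+h_K(z(s),K)\,J\big]\,ds+\int_0^t\sqrt{k\,h(z(s),K)}\,dW(s), \tag{3}$$

and $W$ is a standard Brownian motion independent of $(U_0,J)$. In particular, $(U_n)$ is $C$-tight.

**Theorem 3 (explicit bound for all times).** Let $z_n=\varphi(V_n(0),K_n)$. For every $n$ and every initial state,

$$\mathbb E_0\|V_n-z_n\|_\infty\le 4\sqrt{\frac{V_n(0)}{n}}+\frac{2\Delta_n}{n},$$

where

$$\Delta_n=\frac ka\left[1+\log\frac{2\,(V_n(0)+K_n+m)}{m}\right]+\frac{k+2a}{b}\,V_n(0).$$

None of the theorems requires $C_n(0)$ to converge or to be near equilibrium.

## 2. Previous work and what is new

The deterministic approximation is due to Borghans, de Boer and Segel [2]. Kang, KhudaBukhsh, Koeppl and Rempała [3] identified the scaling above and the limit (2). Reduced Gaussian approximations have also been obtained by starting from the linear noise approximation; see Eilertsen, Srivastava and Schnell [4] and the references there.

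Theorems 1 and 2 are the main results of Ganguly and KhudaBukhsh [1, §§4–5], up to the corrections to (3) described in Section 4. Theirs are the only complete proofs I know of.

* For Theorem 1, they prove relative compactness of the slow process and of a random occupation measure. They then prove a convergence lemma for integrals against that measure, disintegrate its limit, and identify the relevant invariant law of the fast dynamics.
* For Theorem 2, they solve a Poisson equation, estimate the derivatives of its solution, and control three error terms and a quadratic variation. They then prove tightness again and apply the martingale central limit theorem.

The occupation-measure method goes back to Kurtz [5]. It is also the method of the later work [6] on glycolysis.

**What is new.** We replace both averaging arguments by Lemma 2, whose core is the pair of inequalities (9) and (10). The proof uses no occupation measures, invariant laws, subsequences or martingale central limit theorem. It needs neither a Taylor expansion of the generator nor a quadratic variation estimate for the fast reactions.

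Theorem 3 has no counterpart in [1]. We also do not use the assumptions made there on the total mass $(X_S+X_C+X_P)/n$, namely tightness for Theorem 1 and bounded mean for Theorem 2.

**Borrowed ideas.** The factorisation (1) and the separation of $H$ from the state space appear in [1]. The solution of their Poisson equation is $-a^{-1}\log((H-c)/D)$. Our observation is that, for the fast reactions, the linear function $H-c$ satisfies a multiplicative version of that equation exactly, at every $n$.

The functional $-Lu/u$ used below is familiar from Donsker–Varadhan theory. For correctors and exponential martingales in quantitative fluid limits, see Darling and Norris [7] and Luczak and Norris [8]. The last step of the proof follows Kurtz's argument for density-dependent chains [9, Ch. 11].

**Standard facts used.** Besides Gronwall's inequality, Slutsky's lemma and the continuous mapping theorem, we use the following textbook facts; see [9].

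* **(A)** Let $Y$ be a finite-state chain with generator $L$, and let $u>0$. Then
$$\frac{u(Y_t)}{u(Y_0)}\exp\Big(-\int_0^t\frac{Lu}{u}(Y_s)\,ds\Big)$$
is a martingale of mean one. This follows from Dynkin's formula and the product rule.
* **(B)** Doob's inequalities. A nonnegative martingale $Z$ of mean one satisfies $\mathbb P(\sup_t Z_t\ge\lambda)\le1/\lambda$. A square-integrable martingale $M$ satisfies $\mathbb E\|M\|_\infty^2\le4\sup_t\mathbb EM_t^2$.
* **(C)** A counting process with bounded intensity, minus its integrated intensity, is a martingale. Its variance is the expected integrated intensity.
* **(D)** The reaction counts can be realised as independent unit Poisson processes, independent of the initial state, evaluated at the integrated rates. The theorems concern only laws, so we may use this realisation.
* **(E)** For a unit Poisson process $N$, the processes $B_n(r)=(N(nr)-nr)/\sqrt n$ converge in law to a standard Brownian motion $B$ on $[0,\infty)$.

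## 3. Proofs

### 3.1 The two roots

**Lemma 1.** On $[0,\infty)^2$ the function $h$ is smooth, and

$$0\le h\le\min(v,K),\qquad \max(v,K)+m\le H\le v+K+m, \tag{4}$$

$$h_v=\frac{K-h}{D}\in[0,1],\qquad h_K=\frac{v-h}{D}\in[0,1]. \tag{5}$$

*Proof.* We have $D^2=(v-K)^2+2m(v+K)+m^2$, so
$$|v-K|+m\le D\le v+K+m.$$
This gives smoothness and (4). For (5), differentiate $(v-h)(K-h)=mh$ and use $D=(v-h)+(K-h)+m$. ∎

Thus $h$ is Lipschitz, nonnegative, and zero at $v=0$. So (2) has a unique global solution, which stays in $[0,v_0]$. By Gronwall's inequality, $\varphi:[0,\infty)^2\to C[0,T]$ is continuous.

### 3.2 The key estimate

Define

$$\theta_n(t)=k\int_0^tC_n\,ds,\qquad M_n=V_n(0)-V_n-\theta_n,\qquad R_n(t)=k\int_0^t\big[C_n-h(V_n,K_n)\big]\,ds.$$

Then

$$V_n(t)=V_n(0)-k\int_0^th(V_n,K_n)\,ds-M_n(t)-R_n(t). \tag{6}$$

This is equation (2), perturbed by the catalysis noise $M_n$ and the averaging error $R_n$.

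**Lemma 2.** For every $n$ and every initial state,

$$\mathbb E_0\|M_n\|_\infty\le2\sqrt{V_n(0)/n},\qquad \mathbb E_0\|R_n\|_\infty\le\Delta_n/n. \tag{7}$$

*Proof.* Fix the initial state.

*The noise.* The process $n(V_n(0)-V_n)$ counts catalysis events, and its integrated intensity is $n\theta_n$. By (C), $M_n$ is a martingale and

$$n\,\mathbb E_0M_n(t)^2=\mathbb E_0\theta_n(t)=V_n(0)-\mathbb E_0V_n(t)\le V_n(0). \tag{8}$$

The first bound in (7) follows from (B).

*Two test functions.* Let $L$ be the generator of $(V_n,C_n)$. Write

$$\varepsilon=1/n,\qquad p=(v-c)(K_n-c),\qquad h=h(v,K_n),\qquad g=H(v,K_n)-c.$$

By (1) and (4), on the state space,

$$\frac{p-mc}{g}=h-c,\qquad m\le g\le\rho m,\qquad\text{where }\rho=\frac{V_n(0)+K_n+m}{m}.$$

Binding lowers $g$ by $\varepsilon$, and unbinding raises it by $\varepsilon$. Since $g=(v-c)+K_n+m-h$, catalysis raises $g$ by $h(v,K_n)-h(v-\varepsilon,K_n)$. By (5), this amount lies in $[0,\varepsilon]$. So for $u_1=g$,

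$$\frac{Lu_1}{u_1}\le na\,\frac{mc-p}{g}+\frac{kc}{g}\le na\,(c-h)+\frac{k}{m}\,c. \tag{9}$$

Now take $u_2=1/(g+\varepsilon)$. Its relative change is $\varepsilon/g$ under binding, $-\varepsilon/(g+2\varepsilon)$ under unbinding, and at most $0$ under catalysis. Hence

$$\frac{Lu_2}{u_2}\le na\Big[\frac pg-\frac{mc}{g+2\varepsilon}\Big]=na\,(h-c)+\frac{2amc}{g(g+2\varepsilon)}\le na\,(h-c)+\frac{2a}{m}\,c. \tag{10}$$

*Integration.* For $i=1,2$ put

$$\xi_i=\sup_{t\ge0}\Big(-\int_0^t\frac{Lu_i}{u_i}(V_n,C_n)\,ds\Big),\qquad \xi=\max(\xi_1,\xi_2)\ge0.$$

The ratio of any two values of $u_i$ is at least $1/\rho$. So on the event $\{\xi_i>x\}$, the martingale in (A) exceeds $e^x/\rho$ at some time. By (B), $\mathbb P_0(\xi_i>x)\le\rho e^{-x}$. Therefore

$$\mathbb E_0\,\xi\le\int_0^\infty\min(1,2\rho e^{-x})\,dx=1+\log(2\rho).$$

Integrating (9) along the path bounds $R_n$ from below, and integrating (10) bounds it from above. Together they give, for all $t\ge0$,

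$$na\,|R_n(t)|\le k\,\xi+\frac{k+2a}{m}\,\theta_n(t).$$

By (8) and monotone convergence, $\mathbb E_0\|\theta_n\|_\infty\le V_n(0)$. Take the supremum over $t$, then the expectation, and use $am=b$. This gives the second bound in (7). ∎

### 3.3 A linear equation

Let $\alpha\ge0$ and $y$ be càdlàg functions. The equation $x(t)=y(t)-\int_0^t\alpha x\,ds$ has the unique solution

$$x(t)=\Lambda(\alpha,y)(t):=y(t)-\int_0^t\alpha(s)\,e^{-\int_s^t\alpha}\,y(s)\,ds.$$

Indeed, $I(t)=\int_0^t\alpha x\,ds$ solves $I'=\alpha(y-I)$ almost everywhere, with $I(0)=0$.

The formula shows that $\Lambda$ is linear in $y$ and jointly continuous for $\|\cdot\|_T$. The kernel is nonnegative and has mass $1-e^{-\int_0^t\alpha}\le1$, so

$$\|\Lambda(\alpha,y)\|_\infty\le2\|y\|_\infty. \tag{11}$$

Take any $v_0,K\ge0$ and let $z=\varphi(v_0,K)$. Define

$$\big(\alpha_n(s),\beta_n(s)\big)=k\int_0^1\nabla h\big((1-r)\,(z(s),K)+r\,(V_n(s),K_n)\big)\,dr.$$

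Then $\alpha_n\ge0$ by (5), and

$$k\,h(V_n,K_n)-k\,h(z,K)=\alpha_n\,(V_n-z)+\beta_n\,(K_n-K).$$

Subtracting the integrated form of (2) from (6) gives the exact identity

$$V_n-z=\Lambda\Big(\alpha_n,\ V_n(0)-v_0-(K_n-K)\int_0^{\cdot}\beta_n\,ds-M_n-R_n\Big). \tag{12}$$

### 3.4 The three theorems

**Proof of Theorem 3.** Take $(v_0,K)=(V_n(0),K_n)$ in (12). By (11),

$$\|V_n-z_n\|_\infty\le2\|M_n\|_\infty+2\|R_n\|_\infty. \tag{13}$$

Now apply Lemma 2. ∎

**Proof of Theorem 1.** The sequence $(V_n(0),K_n)$ is tight, hence so is $\Delta_n$. For any random variable $\zeta\ge0$ and any $\eta>0$, Markov's inequality gives
$$\mathbb P(\zeta>\eta)\le\mathbb E\min(1,\mathbb E_0\zeta/\eta).$$
So Lemma 2 and bounded convergence yield

$$\|M_n\|_\infty\to0\quad\text{and}\quad\sqrt n\,\|R_n\|_\infty\to0\quad\text{in probability.} \tag{14}$$

By (13), $\|V_n-z_n\|_\infty\to0$ in probability. By continuity of $\varphi$, we have $z_n\Rightarrow z$ in $C[0,T]$. Hence $V_n\Rightarrow z$.

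If $(v_0,K)$ is deterministic, then $\|z_n-z\|_T\to0$ in probability, and so $\|V_n-z\|_T\to0$ in probability. ∎

**Proof of Theorem 2.** The hypothesis implies $(V_n(0),K_n)\to(v_0,K)$ in probability. So (14) holds, and $\|V_n-z\|_T\to0$ in probability by Theorem 1. Recall that $\nabla h$ is continuous and that $\theta_n=V_n(0)-V_n-M_n$. It follows that, uniformly on $[0,T]$ in probability,

$$\alpha_n\to\alpha:=k\,h_v(z,K),\quad \beta_n\to\beta:=k\,h_K(z,K),\quad \theta_n\to\theta:=v_0-z,\quad \sqrt n\,R_n\to0. \tag{15}$$

By (D), $n(V_n(0)-V_n(t))=N(n\theta_n(t))$ for a unit Poisson process $N$ independent of the initial state. In the notation of (E), this says $\sqrt n\,M_n=B_n\circ\theta_n$. Multiplying (12) by $\sqrt n$ gives

$$U_n=\Lambda\Big(\alpha_n,\ U_n(0)-J_n\int_0^\cdot\beta_n\,ds-B_n\circ\theta_n-\sqrt n\,R_n\Big). \tag{16}$$

By (E) and independence, $(U_n(0),J_n,B_n)\Rightarrow(U_0,J,B)$, with $B$ independent of $(U_0,J)$. This convergence holds jointly with (15), because the limits there are deterministic.

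All the limit paths are continuous, and Skorokhod convergence to a continuous path is locally uniform. Such convergence is preserved by composition, by integration and by $\Lambda$. So the continuous mapping theorem applies to (16) and gives

$$U_n\Rightarrow\Lambda\Big(\alpha,\ U_0-J\int_0^\cdot\beta\,ds-B\circ\theta\Big).$$

The process $-B\circ\theta$ is continuous, centred Gaussian, and independent of $(U_0,J)$. By (2), its covariance at times $s,t$ is

$$\theta(s\wedge t)=\int_0^{s\wedge t}k\,h(z(r),K)\,dr.$$

It therefore has the law of the Wiener integral in (3). By the definition of $\Lambda$, the limit has the law of the unique solution of (3). ∎

## 4. The printed form of the limiting equation

In our notation, the central limit theorem in the arXiv version of [1] prints the drift as

$$+k\,h_v\,U-\frac ka\,h_K\,J,\qquad\text{whereas (3) has}\qquad -k\,h_v\,U-k\,h_K\,J.$$

Both differences are algebraic slips in [1].

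* The sign changes in the first display of their proof, where the limit equation is subtracted from the equation for $Z_V^{(n)}$.
* The factor $1/a$ appears when a prefactor $\kappa_1$ is dropped in computing the limit of their error term $\mathcal E^{(n)}_{F,2}$.

Their explicit formula for $h_v$ also omits a factor $1/2$ in its second term. The correct value is given in (5).

The sign can be checked directly. Take $a=b=1$, $K_n=K=1$ and $V_n(0)=\lceil\sqrt n\,\rceil/n$. Then $z\equiv0$, $U_0=1$, $J=0$ and $h_v(0,1)=1/2$. Every path of $U_n=\sqrt n\,V_n$ is nonincreasing. The printed equation would give the increasing limit $e^{kt/2}$, while (3) gives $e^{-kt/2}$.
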